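\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}

\title{A short proof of Richou's convergence rate\\ for BSDEs with a quadratic driver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Richou proved that a projected Euler scheme approximates a Markovian backward stochastic differential equation with a quadratic driver and a bounded $\alpha$-H\"older terminal function with squared error $O(n^{-\alpha+\eta})$, for any $\eta>0$, if the forward drift is bounded. We give a short proof of this theorem, which also removes the bound on the drift. We first show that $|Z_t|\le C(T-t)^{(\alpha-1)/2}$. This bound is square integrable, so the rest of the proof needs only $L^2$ estimates with deterministic coefficients.
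\end{abstract}

\section{Introduction}

Backward stochastic differential equations (BSDEs) whose driver grows quadratically in $z$ arise in exponential utility maximization \cite{HIM}, and their theory for bounded terminal conditions goes back to Kobylanski \cite{Kob}. They are harder to discretize than Lipschitz BSDEs, because the classical error bounds \cite{BT,Zhang} are exponential in the square of the Lipschitz constant in $z$. The truncation studied by Imkeller and dos Reis \cite{IdR} leads for this reason to a logarithmic rate. When the terminal function is Lipschitz, Chassagneux and Richou \cite{CR} have since recovered almost the classical rate. This note is about the rate obtained by Richou \cite{R11} when the terminal function is only H\"older continuous.

The system under study is
\begin{align}
X_t&=x+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s)\,dW_s,\label{sde}\\
Y_t&=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,\label{bsde}
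\end{align}
where $g$ is bounded and $\alpha$-H\"older and $\sigma$ may be degenerate. Richou's scheme has $2n$ steps and projects $Z$ on balls whose radii come from the estimate
\begin{equation}\label{old}
|Z_t|\le M_1+M_2(T-t)^{-1/2}.
\end{equation}
He bounds the squared error by a negative power of $n$ that depends on $M_2$ \cite[Theorem 4.14]{R11}. For bounded $b$ he shows that $M_2$ can be taken arbitrarily small, which gives the rate $n^{-(\alpha-\eta)}$ \cite[Theorem 4.17]{R11}. The right side of \eqref{old} just fails to be square integrable. Stability and path regularity are therefore drawn from BMO martingales and from the theory of BSDEs with stochastic Lipschitz coefficients \cite{BC}. The smallness of $M_2$ needs a separate study of the modulus of continuity of the value function.

We use the H\"older continuity of $g$ at the start of the argument instead of at the end, and prove
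\begin{equation}\label{new}
|Z_t|\le \Lambda\,(T-t)^{(\alpha-1)/2}.
\end{equation}
After a change of measure, $(T-t)|Z_t|^2$ is controlled by the energy of $Z$ on $[t,T]$. This energy is in turn controlled by the mean square distance from $g(X_T)$ to any bounded variable known at time $t$. We choose for that variable the value of $g$ at the end of the \emph{noiseless} trajectory issued from $X_t$. The mean square distance is then of order $(T-t)^\alpha$, whether or not $b$ is bounded.

Estimate \eqref{new} implies \eqref{old} for every $M_2>0$. It also gives the driver a deterministic, square integrable Lipschitz coefficient along the solution. Stability and path regularity then follow from one elementary energy inequality. A single scalar recursion handles the errors of the scheme on $Y$ and on $Z$ together, on the whole of $[0,T]$. We obtain both of Richou's theorems, for his scheme and his parameters, without the assumption that $b$ is bounded (Theorem \ref{main}). We quote only the well-posedness of \eqref{bsde} and the classical theory of Lipschitz BSDEs with smooth coefficients. No result of \cite{R11} is used, and no BMO theory is needed beyond what underlies well-posedness.

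Several ingredients are borrowed. The submartingale property of $|Z|^2$ comes from \cite[Theorem 3.3]{R11}, which extends an argument of Delbaen, Hu and Bao \cite{DHB}. The idea of showing that the energy is small near $T$ by an exponential change of variable is in the proof of \cite[Theorem 4.17]{R11}; what we add there is the choice of centre described above. The passage to nonsmooth data is as in \cite{R12}, and the path regularity argument and the interpolation of the scheme follow \cite{Zhang} and \cite{BT}. For uniformly elliptic diffusions, bounds of the type \eqref{new} go back to Delarue and Guatteri \cite{DG}. Gobet and Turkedjiev \cite{GT} and Turkedjiev \cite{Tur} used them to view a quadratic driver as a Lipschitz one with a time dependent constant. In \cite{Tur} this gives better rates than ours, on other time nets, but for a uniformly elliptic diffusion with bounded $C^2$ coefficients, so those results do not contain Richou's theorem.

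Our discretization estimate holds on general time nets. With radii taken from \eqref{new} it gives the rate $n^{-\alpha}$, with no loss, on the uniform net (Corollary \ref{uniform}). This is the rate that Gobet and Makhlouf \cite{GM} found on that net for Lipschitz drivers.

Section \ref{s2} contains the assumptions, the energy inequality and the quoted results. Section \ref{s3} proves \eqref{new} and path regularity, and Section \ref{s4} treats the scheme.

\section{Preliminaries}\label{s2}

\subsection{Notation}

We fix $T>0$, $\alpha\in(0,1)$ and a $d$-dimensional Brownian motion $W$ with augmented filtration $(\F_t)$. We write $\E_t=\E[\,\cdot\mid\F_t]$ and $\|\xi\|=\E[|\xi|^2]^{1/2}$. The process $Z$ and gradients of real functions are row vectors, and $\nabla b$ is the Jacobian matrix of $b$ in $x$. The space $\cS^2$ consists of the continuous adapted processes with square integrable supremum, and $\cM^2$ of the progressive processes with $\|z\|_{\cM^2}^2=\int_0^T\|z_s\|^2ds<\infty$. For processes, ``a.e.'' refers to $dt\otimes d\PP$.

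For a time net $0=t_0<\dots<t_m=T$ we put $I_k=[t_k,t_{k+1})$, $h_k=t_{k+1}-t_k$ and $h=\max_kh_k$. For $z\in\cM^2$,
\[
P_kz=\frac1{h_k}\E_{t_k}\int_{I_k}z_s\,ds
\]
is the orthogonal projection of $z$, in $L^2(I_k\times\Omega)$, on the $\F_{t_k}$-measurable random variables.

Unless stated otherwise, $C$ depends only on $T$, $d$, $x$, $\alpha$ and the constants $M$, $L$, $\lambda$ of the assumptions below. Its value may change from line to line.

\subsection{An energy inequality}

\begin{lem}\label{energy}
Let $(y,z)\in\cS^2\times\cM^2$, with $y$ possibly vector valued, satisfy
\[
y_t=y_T+\int_t^T\psi_s\,ds-\int_t^Tz_s\,dW_s,\qquad |\psi_s|\le\mu(s)(|y_s|+|z_s|)+r(s)\quad\text{a.e.},
\]
where $\mu\in L^2(0,T)$ and $r\in L^1(0,T)$ are deterministic and nonnegative. Then
\[
\sup_t\|y_t\|+\|z\|_{\cM^2}\le C\Bigl(\|y_T\|+\int_0^Tr(s)\,ds\Bigr),
\]
where $C$ depends only on $T$ and $\int_0^T\mu^2$.
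\end{lem}

\begin{proof}
Let $S=\sup_t\|y_t\|$. It\^o's formula and $2\mu|y||z|\le2\mu^2|y|^2+\frac12|z|^2$ give
\[
\|y_t\|^2+\frac12\int_t^T\|z_s\|^2ds\le\|y_T\|^2+2S\int_0^Tr\,ds+2\int_t^T(\mu+\mu^2)\|y_s\|^2ds .
\]
By Gronwall's lemma, $S^2+\|z\|_{\cM^2}^2\le C(\|y_T\|^2+S\int_0^Tr\,ds)$. Young's inequality absorbs $S$.
\end{proof}

\subsection{The forward--backward system}

The functions $b:[0,T]\times\R^d\to\R^d$, $\sigma:[0,T]\to\R^{d\times d}$, $f:[0,T]\times\R^d\times\R\times\R^{1\times d}\to\R$ and $g:\R^d\to\R$ are measurable. The following assumptions are in force throughout, for some $M,L>0$ and all values of the arguments. We keep the labels of \cite{R11}, where $L$ is called $L_{f,z}$. The other constants of that paper do not affect the rates and are merged into $M$.

\paragraph{(HX0)} $|b(t,x)|\le M(1+|x|)$, $|\sigma(t)|\le M$, and
\[
|b(t,x)-b(t',x')|\le M(|x-x'|+|t-t'|^{1/2}),\qquad|\sigma(t)-\sigma(t')|\le M|t-t'|.
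\]

\paragraph{(HY0)} $|g(x)|\le M$, $|f(t,x,y,z)|\le M(1+|y|+|z|^2)$, and
\[
|f(t,x,y,z)-f(t,x',y',z')|\le M(|x-x'|+|y-y'|)+\bigl(M+L(|z|+|z'|)\bigr)|z-z'|.
\]

\paragraph{(HG)} $|g(x)-g(x')|\le M|x-x'|^\alpha$.

\medskip
The first quoted result defines the object to be approximated; see \cite{Kob} and, for this formulation, \cite[Theorem 2.6]{IdR}.

\begin{theorem}\label{wp}
Under \textup{(HX0)} and \textup{(HY0)}, equation \eqref{bsde} has exactly one solution $(Y,Z)\in\cS^2\times\cM^2$ with $Y$ bounded.
\end{theorem}

Call the data \emph{smooth} if $b$, $f$, $g$ are $C^\infty$ in $(x,y,z)$ and each of their derivatives of positive order in these variables is bounded. Then \eqref{bsde} is a Lipschitz BSDE. The second quoted result is classical and needs no ellipticity; see \cite{PP} and \cite[Sections 2 and 5]{EPQ}.

\begin{theorem}\label{rep}
Assume \textup{(HX0)}, \textup{(HY0)} and that the data are smooth. Then $|Y_t|\le(1+M)e^{MT}$, and $Z_t=U_t\sigma(t)$ a.e., where the row vectors $U,V^1,\dots,V^d$ solve the linear BSDE
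\begin{equation}\label{lin}
U_t=\nabla g(X_T)+\int_t^T\Bigl(\nabla_xf+\partial_yf\,U_s+U_s\nabla b+\sum_i\partial_{z_i}f\,V^i_s\Bigr)ds-\sum_i\int_t^TV^i_s\,dW^i_s .
\end{equation}
The derivatives are evaluated at $(s,X_s,Y_s,Z_s)$. The variables $\sup_t|U_t|$ and $\int_0^T|V_s|^2ds$ have moments of all orders.
\end{theorem}

The bound on $Y$ is the comparison theorem, applied with the solution of $y'=-M(1+y)$, $y(T)=M$, and with its opposite. The representation is usually written $Z=\nabla Y(\nabla X)^{-1}\sigma$, and \eqref{lin} is the equation of $U=\nabla Y(\nabla X)^{-1}$.

\section{Two estimates of $Z$}\label{s3}

From now on we also assume one of the following two conditions of \cite{R11}.

\paragraph{(HX1)} $b$ is differentiable in $x$, $\sigma$ is differentiable, and there is $\lambda\ge0$ such that, for all $t$, $x$ and $u\in\R^{1\times d}$,
\begin{equation}\label{hx1}
\bigl|\bigl\langle u\sigma(t),\,u\bigl(\nabla b(t,x)\sigma(t)-\sigma'(t)\bigr)\bigr\rangle\bigr|\le\lambda|u\sigma(t)|^2 .
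\end{equation}

\paragraph{(HX1$'$)} $\sigma(t)$ is invertible and $|\sigma(t)^{-1}|\le M$ for all $t$.

\medskip
For smooth data, (HX1$'$) implies \eqref{hx1} for almost every $t$, with $\lambda=M(M^2+M)$.

\subsection{A square integrable bound}

\begin{theorem}\label{bound}
There is a constant $\Lambda$, depending only on $T$, $d$, $\alpha$, $M$, $L$ and $\lambda$, such that
\[
|Z_t|\le R(t):=\Lambda(T-t)^{(\alpha-1)/2}\quad\text{a.e.}
\]
\end{theorem}

We take $\Lambda$ large enough that $R\ge1$.

\begin{proof}
In Steps 1 and 2 the data are smooth and we use the continuous version $Z=U\sigma$. Let $\gamma_s$ be the column vector with entries $\partial_{z_i}f(s,X_s,Y_s,Z_s)$. It is bounded, and (HY0) gives $|\gamma|\le M+2L|Z|$. By Girsanov's theorem, $\tilde W=W-\int_0^\cdot\gamma_s\,ds$ is a Brownian motion under a probability $\Q$ whose density has moments of all orders. With the moments in Theorem \ref{rep}, this makes every stochastic integral against $\tilde W$ below a $\Q$-martingale. Fix $t<T$ and set
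\[
\Theta_t=\E^\Q_t\int_t^T(1+|Z_s|^2)\,ds .
\]

\emph{Step 1: $(T-t)|Z_t|^2\le C\Theta_t$.} By \eqref{lin} and the product rule,
\begin{equation}\label{dZ}
dZ_s=-A_s\,ds+\sum_iV^i_s\sigma(s)\,d\tilde W^i_s,\qquad A=\nabla_xf\,\sigma+\partial_yf\,Z+U(\nabla b\,\sigma-\sigma').
\end{equation}
Inequality \eqref{hx1} with $u=U_s$, together with the bounds on $\nabla_xf$ and $\partial_yf$, gives $2|\langle Z,A\rangle|\le C_0(1+|Z|^2)$ for a constant $C_0$. By It\^o's formula, $e^{C_0s}(1+|Z_s|^2)$ is a $\Q$-submartingale. Hence $|Z_t|^2\le e^{C_0T}\E_t^\Q[1+|Z_s|^2]$ for $s\ge t$, and we integrate over $s\in[t,T]$.

\emph{Step 2: $\Theta_t\le C(T-t)^\alpha$.} We have $dY_s=-(f-Z_s\gamma_s)\,ds+Z_s\,d\tilde W_s$. Since $|Y|\le C$, there is a constant $\kappa$ with $|f-Z\gamma|\le\kappa(1+|Z|^2)$. The function $\varphi(y)=\cosh((2\kappa+2)y)-1$ is nonnegative and satisfies $\frac12\varphi''-\kappa|\varphi'|\ge1$.

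Let $\xi$ be $\F_t$-measurable with $|\xi|\le M$. On $[t,T]$, the drift of $\varphi(Y_s-\xi)$ under $\Q$ is at least
\[
\bigl(\tfrac12\varphi''-\kappa|\varphi'|\bigr)(1+|Z_s|^2)-\tfrac12\varphi''\ \ge\ 1+|Z_s|^2-C .
\]
As $\varphi(y)\le Cy^2$ for $|y|\le2M$, it follows that
\begin{equation}\label{centre}
\Theta_t\le C\,\E^\Q_t|g(X_T)-\xi|^2+C(T-t).
\end{equation}
Taking $\xi=0$ shows that $\Theta_t\le C$.

Now let $\bar X$ solve the ordinary differential equation $\bar X_s=X_t+\int_t^sb(r,\bar X_r)\,dr$, so that $\bar X_T$ is $\F_t$-measurable. Since $b$ is Lipschitz, Gronwall's lemma gives
\[
|X_T-\bar X_T|\le C\sup_{t\le s\le T}\Bigl|\int_t^s\sigma(r)\,d\tilde W_r\Bigr|+C\int_t^T|\gamma_r|\,dr .
\]
By the Doob and Cauchy--Schwarz inequalities,
\[
\E_t^\Q|X_T-\bar X_T|^2\le C(T-t)(1+\Theta_t)\le C(T-t).
\]
Take $\xi=g(\bar X_T)$ in \eqref{centre}. Then (HG) and Jensen's inequality give $\Theta_t\le C(T-t)^\alpha$. With Step 1, this proves the theorem for smooth data.

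\emph{Step 3: general data.} For $j\ge1$, let $\pi_j$ be the projection on the centred ball of radius $j$. Convolve $b$, $g$ and $f(t,x,y,\pi_jz)$, in the variables other than $t$, with smooth probability densities supported in the centred ball of radius $1/j$. The resulting data $(b_j,g_j,f_j)$ are smooth and satisfy all our assumptions with constants independent of $j$. For \eqref{hx1} this holds because the condition is preserved by averaging $\nabla b$. So the corresponding solutions $(X^j,Y^j,Z^j)$ satisfy $|Y^j|\le C$ and $|Z^j|\le R$, with $C$ and $\Lambda$ independent of $j$.

Gronwall's lemma gives $|X^j-X|\le C/j$. Therefore $|g_j(X^j_T)-g(X_T)|\le Cj^{-\alpha}$ and
\[
|f_j(s,X^j_s,Y^j_s,Z^j_s)-f(s,X_s,Y^j_s,Z^j_s)|\le r_j(s):=\frac{CR(s)}j+CR(s)^2\one_{\{R(s)>j\}} .
\]
Since $R\in L^2(0,T)$, we have $\int_0^Tr_j\to0$. On $\{|z|\le R(s)\}$, the function $f(s,x,\cdot,\cdot)$ is Lipschitz with constant $CR(s)$. Lemma \ref{energy}, applied to $(Y^i-Y^j,Z^i-Z^j)$ with $\mu=CR$ and $r=r_i+r_j$, shows that $(Y^j,Z^j)$ is a Cauchy sequence for the norm $\sup_t\|y_t\|+\|z\|_{\cM^2}$. The limit obeys the same two bounds. By the same Lipschitz estimate it solves \eqref{bsde}, so it is $(Y,Z)$ by Theorem \ref{wp}.
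\end{proof}

\subsection{Path regularity}

\begin{theorem}\label{path}
Suppose in addition that $g$ is $N$-Lipschitz, with $N\ge1$. Then, for all $s,t\in[0,T]$ and every time net,
\[
\|Y_t-Y_s\|\le CN|t-s|^{1/2},\qquad\sum_k\int_{I_k}\|Z_r-P_kZ\|^2dr\le CN^2h ,
\]
where $C$ does not depend on $N$ or on the net.
\end{theorem}

\begin{proof}
The functions $g_j$ of Step 3 are $N$-Lipschitz, and both inequalities pass to the limit taken there. So we may assume that the data are smooth. Theorem \ref{bound} gives $|\gamma|\le CR$. Lemma \ref{energy}, applied to \eqref{lin} with $\mu=CR$ and $r=M$, yields
\begin{equation}\label{UV}
\sup_t\|U_t\|+\|V\|_{\cM^2}\le CN .
\end{equation}
Thus $\|Z_r\|\le CN$ and $\|f(r,X_r,Y_r,Z_r)\|\le C(1+R(r)\|Z_r\|)\le CNR(r)$. The first inequality now follows from \eqref{bsde}, the It\^o isometry and $\int_s^tR\le C|t-s|^{1/2}$.

By \eqref{dZ} and \eqref{UV}, the drift of $Z$ under $\PP$ at time $r$ has norm at most $CR(r)(N+\|V_r\|)$ in $L^2(\Omega)$. The Cauchy--Schwarz inequality and the It\^o isometry give
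\[
\|Z_t-Z_{t_k}\|^2\le C\int_{I_k}(N^2+\|V_r\|^2)\,dr,\qquad t\in I_k .
\]
Integrate over $t\in I_k$, sum over $k$ and use \eqref{UV}. This proves the second inequality with $Z_{t_k}$ in place of $P_kZ$, and the orthogonal projection $P_kZ$ can only be closer to $Z$.
\end{proof}

\section{Convergence of the projected Euler scheme}\label{s4}

\subsection{An auxiliary BSDE and the scheme}

For real $N\ge1$ and $\eps\in(0,T)$, define as in \cite{R11}
\[
g_N(x)=\inf_{u\in\R^d}\{g(x+u)+N|u|\},\qquad f^\eps(s,x,y,z)=f(s,x,y,\one_{\{s\le T-\eps\}}z),
\]
and let $(Y^{N,\eps},Z^{N,\eps})$ solve \eqref{bsde} with $(g_N,f^\eps)$ in place of $(g,f)$. The function $g_N$ is $N$-Lipschitz, and
\[
0\le g-g_N\le\sup_{r\ge0}(Mr^\alpha-Nr)\le CN^{-\alpha/(1-\alpha)} .
\]
The pair $(g_N,f^\eps)$ satisfies (HY0) and (HG) with the same constants as $(g,f)$. So Theorems \ref{bound} and \ref{path} apply to it, and in particular
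\begin{equation}\label{ZN}
|Z^{N,\eps}_s|\le R(s)\quad\text{a.e., for all $N$ and $\eps$.}
\end{equation}

\begin{prop}\label{approx}
We have
\[
\sup_t\|Y_t-Y^{N,\eps}_t\|+\|Z-Z^{N,\eps}\|_{\cM^2}\le C\bigl(N^{-\alpha/(1-\alpha)}+\eps^\alpha\bigr).
\]
\end{prop}

\begin{proof}
Both $|Z|$ and $|Z^{N,\eps}|$ are bounded by $R$. Hence Lemma \ref{energy} applies to the difference of the two solutions, with $\mu=CR$ and $r=CR^2\one_{(T-\eps,T)}$. Finally, $\int_0^Tr\le C\eps^\alpha$.
\end{proof}

We define the scheme on an arbitrary net $0=t_0<\dots<t_m=T$. Its parameters are $N\ge1$, an index $p\in\{1,\dots,m-1\}$ and radii $\varrho_k\in(0,\infty]$. Let $\Pi_k$ be the projection on the centred ball of radius $\varrho_k$, and let $\Delta W_k=W_{t_{k+1}}-W_{t_k}$. Starting from $X^\pi_0=x$ and $Y^\pi_m=g_N(X^\pi_m)$, set for $0\le k<m$
\begin{equation}\label{scheme}
\begin{aligned}
X^\pi_{k+1}&=X^\pi_k+h_kb(t_k,X^\pi_k)+\sigma(t_k)\Delta W_k,\\
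Z^\pi_k&=\Pi_k\bigl(h_k^{-1}\E_{t_k}[Y^\pi_{k+1}\Delta W_k^\top]\bigr),\\
Y^\pi_k&=\E_{t_k}[Y^\pi_{k+1}]+h_kF_k,\qquad F_k=\E_{t_k}\bigl[f(t_k,X^\pi_k,Y^\pi_{k+1},\one_{\{k<p\}}Z^\pi_k)\bigr].
\end{aligned}
\end{equation}
By backward induction, each $Y^\pi_k$ and $Z^\pi_k$ is a bounded random variable. The error to be estimated is
\[
e=\max_{0\le k\le m}\|Y_{t_k}-Y^\pi_k\|^2+\sum_{k=0}^{m-1}\int_{I_k}\|Z_s-Z^\pi_k\|^2ds .
\]

Assumption (HX0) gives $\|X_t-X_s\|\le C|t-s|^{1/2}$, and hence
\[
\|X_{t_k}-X^\pi_k\|\le C\sqrt h+M\sum_{i<k}h_i\|X_{t_i}-X^\pi_i\|.
\]
The discrete Gronwall lemma yields the usual bounds for the Euler scheme:
\begin{equation}\label{euler}
\|X_T-X^\pi_m\|\le C\sqrt h,\qquad\|X_s-X^\pi_k\|\le C\sqrt h\quad(s\in I_k).
\end{equation}

\subsection{The time discretization error}

The last assumption concerns the time regularity of the driver.

\paragraph{(HY1)} $|f(t,x,y,z)-f(t',x,y,z)|\le M|t-t'|^{1/2}$.

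\medskip
Put $\delta=T-t_p$ and
\[
\beta_k=\Bigl(\int_{I_k}\bigl(M+LR(s)+L\varrho_k\bigr)^2ds\Bigr)^{1/2}\ \ (k<p),\qquad\beta_k=0\ \ (k\ge p),\qquad B=\sum_k\beta_k^2 .
\]

\begin{theorem}\label{disc}
Assume \textup{(HY1)}. Suppose that, for every $k$, we have $3\beta_k^2\le1$ and $|Z^{N,\delta}|\le\varrho_k$ a.e.\ on $I_k\times\Omega$. Then
\[
e\le C\Bigl(N^{-2\alpha/(1-\alpha)}+\delta^{2\alpha}+(1+B)\exp(3B)\,N^2h\Bigr),
\]
where $C$ does not depend on the net or on the parameters of the scheme.
\end{theorem}

\begin{proof}
Write $(\cY,\cZ)=(Y^{N,\delta},Z^{N,\delta})$. By Proposition \ref{approx}, it suffices to bound the error between the scheme and $(\cY,\cZ)$ by the last term. By martingale representation, there is $\zeta\in\cM^2$ such that
\[
Y^\pi_{k+1}=\E_{t_k}[Y^\pi_{k+1}]+\int_{I_k}\zeta_s\,dW_s\quad\text{for every }k.
\]
The It\^o isometry gives $Z^\pi_k=\Pi_k(P_k\zeta)$. Set
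\[
u_k=\|\cY_{t_k}-Y^\pi_k\|,\qquad v_k^2=\int_{I_k}\|\cZ_s-\zeta_s\|^2ds,\qquad q_k^2=\int_{I_k}\|\cZ_s-P_k\cZ\|^2ds .
\]
The map $\Pi_k$ is $1$-Lipschitz and fixes $\cZ_s$ on $I_k$, and $P_k$ is a contraction. Therefore
\begin{equation}\label{Zerr}
\Bigl(\int_{I_k}\|\cZ_s-Z^\pi_k\|^2ds\Bigr)^{1/2}\le\Bigl(\int_{I_k}\|\cZ_s-P_k\zeta\|^2ds\Bigr)^{1/2}\le q_k+v_k .
\end{equation}

For $t_k<s<t_{k+1}$, the driver of $\cY$ is $f_s:=f(s,X_s,\cY_s,\one_{\{k<p\}}\cZ_s)$. Subtracting the scheme from the BSDE gives
\begin{equation}\label{diff}
\cY_{t_k}-Y^\pi_k+\int_{I_k}(\cZ_s-\zeta_s)\,dW_s=\cY_{t_{k+1}}-Y^\pi_{k+1}+\int_{I_k}(f_s-F_k)\,ds .
\end{equation}
We compare both $f_s$ and $F_k$ with the $\F_{t_k}$-measurable variable $G_k=f(t_k,X^\pi_k,\cY_{t_k},\one_{\{k<p\}}Z^\pi_k)$. By (HY0), (HY1), \eqref{ZN}, \eqref{euler} and Theorem \ref{path},
\begin{align*}
\|F_k-G_k\|&\le M\|Y^\pi_{k+1}-\cY_{t_k}\|\le Mu_{k+1}+CN\sqrt h,\\
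\|f_s-G_k\|&\le CN\sqrt h+\one_{\{k<p\}}\bigl(M+LR(s)+L\varrho_k\bigr)\|\cZ_s-Z^\pi_k\| .
\end{align*}
On the left of \eqref{diff}, the stochastic integral is orthogonal to $\cY_{t_k}-Y^\pi_k$. Taking norms, and using the Cauchy--Schwarz inequality and \eqref{Zerr}, we get
\[
(u_k^2+v_k^2)^{1/2}\le w_k+\beta_kv_k,
\]
where
\[
w_k=(1+Mh_k)u_{k+1}+r_k,\qquad r_k=\beta_kq_k+CNh_k\sqrt h .
\]

It remains to solve this scalar recursion. Since $3\beta_k^2\le1$,
\[
u_k^2+v_k^2\le(1+3\beta_k^2)\bigl(w_k^2+\tfrac13v_k^2\bigr)\le\exp(3\beta_k^2)\,w_k^2+\tfrac23v_k^2 .
\]
Put $S_k=\bigl(u_k^2+\frac13\sum_{i\ge k}v_i^2\bigr)^{1/2}$, so that $S_m=u_m$. The last inequality implies
\[
S_k\le\exp\bigl(\tfrac32\beta_k^2\bigr)\bigl((1+Mh_k)S_{k+1}+r_k\bigr),
\]
and iteration gives
\[
\max_kS_k\le\exp\bigl(\tfrac32B+MT\bigr)\Bigl(u_m+\sum_kr_k\Bigr).
\]
By \eqref{euler}, $u_m\le CN\sqrt h$. By Theorem \ref{path}, $\sum_kq_k^2\le CN^2h$, so $\sum_kr_k\le C(1+\sqrt B)N\sqrt h$. Hence
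\[
\max_ku_k^2+\sum_k(q_k+v_k)^2\le C(1+B)\exp(3B)\,N^2h,
\]
and \eqref{Zerr} completes the proof.
\end{proof}

\subsection{The global error}

Call a pair $(M_1,M_2)$ of positive numbers \emph{admissible} if, for all $N$ and $\eps$,
\[
|Z^{N,\eps}_s|\le M_1+M_2(T-s)^{-1/2}\quad\text{a.e.}
\]
Take an admissible pair, exponents $a,c>0$ and an integer $n\ge2$. Put $\eps=Tn^{-a}$ and $N=n^c$; the exponent $c$ is called $b$ in \cite{R11}. Richou's scheme is \eqref{scheme} with $m=2n$ and
\begin{gather*}
t_k=T(1-n^{-ak/n})\quad(0\le k\le n),\qquad t_k=T-\frac{2n-k}n\,\eps\quad(n\le k\le2n),\\
\varrho_k=M_1+M_2(T-t_{k+1})^{-1/2},\qquad p=n+1 ,
\end{gather*}
where $\varrho_{2n-1}=\infty$. Indeed, his driver $f^\eps(t_k,\cdot)$ retains the variable $z$ exactly when $k\le n$. We write $e(n)$ for the error $e$ of this scheme.

\begin{theorem}\label{main}
Assume \textup{(HX0)}, \textup{(HY0)}, \textup{(HY1)}, \textup{(HG)}, and \textup{(HX1)} or \textup{(HX1$'$)}.
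\begin{enumerate}
\item Let $(M_1,M_2)$ be admissible and $K\ge4L^2M_2^2$. Put
\[
D=2+(2-\alpha)K,\qquad a=\frac{2-\alpha}D,\qquad c=\frac{1-\alpha}D .
\]
Then $e(n)\le Cn^{-2\alpha/D}$ for all $n\ge2$, with $C$ independent of $n$.
\item For every $M_2>0$ there is $M_1$ such that $(M_1,M_2)$ is admissible. Consequently, for every $\eta>0$, the parameters $M_1,M_2,a,c$ can be chosen so that
\[
e(n)\le Cn^{-(\alpha-\eta)}\qquad\text{for all }n\ge2,
\]
with $C$ independent of $n$.
\end{enumerate}
\end{theorem}

Since $D=(2-\alpha)(2+K)-2+2\alpha$ and $a=(1+2c)/(2+K)$, the first part is \cite[Theorem 4.14]{R11}, with the same parameters. The second part is \cite[Theorem 4.17]{R11} without its assumption (HX2) that $b$ is bounded. It also contains \cite[Corollary 4.15]{R11}, on subquadratic drivers. As in that paper, the choice of parameters depends on $\eta$.

\begin{proof}
Here $C$ may also depend on $M_1$, $M_2$ and $K$.

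1. We apply Theorem \ref{disc}. We have $0<\delta=T-t_{n+1}\le\eps$ and $h\le C(\ln n)/n$, and admissibility gives $|Z^{N,\delta}|\le\varrho_k$ on $I_k$. The ratio $\theta_k=h_k/(T-t_{k+1})$ equals $n^{a/n}-1$ for $k<n$, and $1/(n-1)$ for $k=n$. So
\[
\max_{k\le n}\theta_k\to0\quad(n\to\infty),\qquad\sum_{k\le n}\theta_k\le a\ln n+C .
\]
The inequality $(y+z)^2\le5y^2+\frac54z^2$ gives
\[
\beta_k^2\le C\int_{I_k}R(s)^2ds+\tfrac54L^2M_2^2\,\theta_k,\qquad k\le n .
\]
Since $R\in L^2(0,T)$, it follows that $\max_k\beta_k\to0$ and $3B\le C+\frac{15}{16}Ka\ln n$. For large $n$, Theorem \ref{disc} therefore applies, and
\[
(1+B)\exp(3B)\,N^2h\le C(\ln n)^2\,n^{\frac{15}{16}Ka+2c-1}\le Cn^{Ka+2c-1}.
\]
We obtain
\[
e(n)\le C\bigl(n^{-2\alpha c/(1-\alpha)}+n^{-2\alpha a}+n^{-(1-2c-Ka)}\bigr).
\]
With our choice of $a$ and $c$,
\[
\frac{2\alpha c}{1-\alpha}=1-2c-Ka=\frac{2\alpha}D\le2\alpha a .
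\]
This proves the claim for large $n$. The finitely many other values are absorbed in $C$, because each $e(n)$ is finite.

2. As $\alpha>0$, the function $r\mapsto\Lambda r^{(\alpha-1)/2}-M_2r^{-1/2}$ is bounded above on $(0,T]$. By \eqref{ZN}, any positive upper bound $M_1$ makes $(M_1,M_2)$ admissible. Apply the first part with $K=4L^2M_2^2$, and note that $2\alpha/D\to\alpha$ as $M_2\to0$.
\end{proof}

The loss $\eta$ comes from radii that are larger than necessary. With the radii of Theorem \ref{bound} it disappears, and the net can be uniform.

\begin{cor}\label{uniform}
Under the assumptions of Theorem \ref{main}, let $m\ge2$ and consider \eqref{scheme} with
\[
t_k=kT/m,\qquad p=m-1,\qquad N=m^{(1-\alpha)/2},\qquad\varrho_k=R(t_{k+1}),
\]
where $R(T)=\infty$. Then $e\le Cm^{-\alpha}$.
\end{cor}

\begin{proof}
The function $R$ is increasing, so \eqref{ZN} gives $|Z^{N,\delta}|\le\varrho_k$ on $I_k$. For $k<p$ we have $\beta_k^2\le Ch(T-t_{k+1})^{\alpha-1}\le Ch^\alpha$, and so $B\le C\int_0^Ts^{\alpha-1}ds\le C$. For large $m$, Theorem \ref{disc} applies with $\delta=h=T/m$, and each of its three terms is at most $Cm^{-\alpha}$. The remaining values of $m$ are absorbed in $C$ as before.
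\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} B. Bouchard and N. Touzi (2004). Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations. \emph{Stochastic Process. Appl.} \textbf{111} 175--206.

\bibitem{BC} P. Briand and F. Confortola (2008). BSDEs with stochastic Lipschitz condition and quadratic PDEs in Hilbert spaces. \emph{Stochastic Process. Appl.} \textbf{118} 818--838.

\bibitem{CR} J.-F. Chassagneux and A. Richou (2016). Numerical simulation of quadratic BSDEs. \emph{Ann. Appl. Probab.} \textbf{26} 262--304.

\bibitem{DG} F. Delarue and G. Guatteri (2006). Weak existence and uniqueness for forward--backward SDEs. \emph{Stochastic Process. Appl.} \textbf{116} 1712--1742.

\bibitem{DHB} F. Delbaen, Y. Hu and X. Bao (2011). Backward SDEs with superquadratic growth. \emph{Probab. Theory Related Fields} \textbf{150} 145--192.

\bibitem{EPQ} N. El Karoui, S. Peng and M. C. Quenez (1997). Backward stochastic differential equations in finance. \emph{Math. Finance} \textbf{7} 1--71.

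\bibitem{GM} E. Gobet and A. Makhlouf (2010). $L_2$-time regularity of BSDEs with irregular terminal functions. \emph{Stochastic Process. Appl.} \textbf{120} 1105--1132.

\bibitem{GT} E. Gobet and P. Turkedjiev (2016). Linear regression MDP scheme for discrete backward stochastic differential equations under general conditions. \emph{Math. Comp.} \textbf{85} 1359--1391.

\bibitem{HIM} Y. Hu, P. Imkeller and M. M\"uller (2005). Utility maximization in incomplete markets. \emph{Ann. Appl. Probab.} \textbf{15} 1691--1712.

\bibitem{IdR} P. Imkeller and G. dos Reis (2010). Path regularity and explicit convergence rate for BSDE with truncated quadratic growth. \emph{Stochastic Process. Appl.} \textbf{120} 348--379. arXiv:0905.0788.

\bibitem{Kob} M. Kobylanski (2000). Backward stochastic differential equations and partial differential equations with quadratic growth. \emph{Ann. Probab.} \textbf{28} 558--602.

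\bibitem{PP} E. Pardoux and S. Peng (1992). Backward stochastic differential equations and quasilinear parabolic partial differential equations. In \emph{Stochastic Partial Differential Equations and Their Applications}. Lecture Notes in Control and Inform. Sci. \textbf{176} 200--217. Springer, Berlin.

\bibitem{R11} A. Richou (2011). Numerical simulation of BSDEs with drivers of quadratic growth. \emph{Ann. Appl. Probab.} \textbf{21} 1933--1964. arXiv:1001.0401.

\bibitem{R12} A. Richou (2012). Markovian quadratic and superquadratic BSDEs with an unbounded terminal condition. \emph{Stochastic Process. Appl.} \textbf{122} 3173--3208. arXiv:1111.5137.

\bibitem{Tur} P. Turkedjiev (2015). Two algorithms for the discrete time approximation of Markovian backward stochastic differential equations under local conditions. \emph{Electron. J. Probab.} \textbf{20}. arXiv:1309.4378.

\bibitem{Zhang} J. Zhang (2004). A numerical scheme for BSDEs. \emph{Ann. Appl. Probab.} \textbf{14} 459--488.

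\end{thebibliography}

\end{document}
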